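\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\hh}{\widehat h}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{The canonical volume of small multi-sections\\ of abelian schemes}
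\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for an abelian scheme of maximal variation over a complex base of any dimension, the canonical volume of generic multi-sections of small height grows at least linearly in their degree. We determine the optimal constant for every abelian scheme and give an error term which is a power of the height. This extends a theorem of Ji, Song and Xie on the genus of multi-sections over a curve, and it needs only the geometric height to be small.

As applications, we obtain a finiteness theorem of Bogomolov type and linear growth of plurigenera. Over a curve, we also prove the optimal genus bound for separable points in every characteristic.

The main proof uses determinants of theta functions and positive currents.
\end{abstract}

\tableofcontents

\section{Introduction}
The uniform boundedness conjecture asks for a bound on the rational torsion of an abelian variety over a number field in terms of its dimension and the degree of the field. It is known for elliptic curves \cite{Mer96}. In a one-parameter family, Cadoret and Tamagawa \cite{CT12} bounded the $\ell$-primary torsion by proving that torsion multi-sections have large genus. Ji, Song and Xie showed that small height is enough to force this growth.

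\begin{theorem}[{\cite[Theorem 1.4]{JSX26}}]\label{thm:JSX}
Let $B$ be a smooth geometrically connected curve over a finitely generated field $k$ of characteristic zero, and let $A$ be a non-isotrivial abelian variety over $K=k(B)$. Let $(x_i)$ be a generic sequence in $A(\ov K)$ whose canonical Moriwaki heights tend to zero, and let $C_i$ be the multi-section defined by $x_i$. Then
\[\liminf_{i\to\infty}\frac{g(C_i)}{\deg(x_i)}>0.\]
\end{theorem}

Several results over curves have followed. Looper and Yap \cite{LY26} proved the geometric torsion conjecture and the Lang--Silverman conjecture in characteristic zero, with constants depending on the gonality. Gao and Gu \cite{GG26} gave a second proof with explicit bounds. Ji and Xie \cite{JX26} studied the genus and gonality of small curves in one-parameter dynamical families.

Over a base of higher dimension, the genus is replaced by the canonical volume. Here the published work known to us concerns level covers: see \cite{AV18,Bru20} for full level structures, and \cite{Cad12,BT18,Mem26} for torsion points in the presence of real multiplication. Those covers are \'etale over the locus of good reduction. A multi-section of small positive height may be branched anywhere and may be very singular. In this article we prove the optimal form of Theorem~\ref{thm:JSX} for such multi-sections in every dimension.

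\subsection{Main Results}
Let $B$ be a smooth projective complex variety of dimension $n\ge1$, with function field $K$ and a very ample divisor $H$. Let $A$ be an abelian variety of dimension $g\ge1$ over $K$, with a symmetric ample line bundle $L$. For $x\in A(\ov K)$ we write
\begin{itemize}
\item $\deg(x)=[K(x):K]$, and $\hh(x)$ for the geometric N\'eron--Tate height defined by $L$ and $H$;
\item $X_x$ for a smooth projective model of $K(x)$, and $\vol(X_x)$ for the volume of its canonical divisor;
\item $\delta(x)$ for the least $L$-degree of a proper algebraic subgroup of $A_{\ov K}$ containing $x$, with $\delta(x)=\infty$ if there is none.
\end{itemize}
If $n=1$, then $\vol(X_x)=\max\{2g(X_x)-2,0\}$. We call a sequence $(x_i)$ \emph{small} if $\hh(x_i)\to0$, and \emph{strict} if $\delta(x_i)\to\infty$. There are only finitely many algebraic subgroups of bounded degree, so generic sequences are strict.

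Put $K'=K(A[3])$. Choose a smooth projective model $B'\to B$ of $K'$ such that $A_{K'}$ extends to an abelian scheme outside a simple normal crossing divisor. Let $D'$ be the sum of the prime divisors of $B'$ at which $A_{K'}$ has bad reduction, and set
\[v(A)=\frac{\vol(K_{B'}+D')}{[K':K]}.\]
This number does not depend on the choice of $B'$ (Remark~\ref{rem:indep}).

\begin{theorem}\label{thm:main}
There is a constant $C>0$, depending only on $(B,H,A,L)$, such that every $x\in A(\ov K)$ satisfies
\[\frac{\vol(X_x)}{\deg(x)}\ \ge\ v(A)-C\Big(\hh(x)+\frac1{\delta(x)}\Big)^{1/(8g^3)}.\]
If $x$ is a torsion point, then $\vol(X_x)/\deg(x)\le v(A)$.
\end{theorem}

Since generic sequences of torsion points exist, the constant $v(A)$ is optimal for every $A$:

\begin{corollary}\label{cor:limit}
Every strict and small sequence $(x_i)$ satisfies
\[\liminf_{i\to\infty}\frac{\vol(X_{x_i})}{\deg(x_i)}\ge v(A).\]
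If the $x_i$ are torsion points, then the ratio converges to $v(A)$.
\end{corollary}

We say that $A$ has \emph{maximal variation} if its moduli map is generically finite. The next result describes the constant.

\begin{theorem}\label{thm:const}
\begin{enumerate}
\item[(1)] If $A$ has maximal variation, then $v(A)>0$.
\item[(2)] There is $v_n>0$, depending only on $n$, such that either $v(A)=0$ or $v(A)\ge v_n$.
\item[(3)] Let $n=1$, and let $\ord(s)\in\Z_{>0}\cup\{\infty\}$ be the order of the local monodromy at $s\in B$. If $A$ is non-isotrivial, then
\[v(A)=2g(B)-2+\sum_{s\in B}\Big(1-\frac1{\ord(s)}\Big)\ge\frac1{42},\]
and the value $1/42$ occurs.
\end{enumerate}
\end{theorem}

\begin{remark}
The Moriwaki height dominates a positive multiple of the geometric height (cf.\ \cite[Proposition 2.6]{JSX26}). After embedding $k$ in $\C$, we therefore recover Theorem~\ref{thm:JSX} under weaker hypotheses. For curves, the expression in (3) already appears as a lower bound in \cite[Proposition 3.8]{JSX26}, for generic sequences of small Moriwaki height.
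\end{remark}

When $n\geq2$, it is not enough to assume that $A$ is non-isotrivial.

\begin{example}
Let $B\to\mathbb P^1$ be a non-isotrivial rational elliptic surface with a section. Let $A$ be the pullback of its generic fiber to $K=\C(B)$, and let $y\in A(K)$ be the tautological point. Choose $x_i$ with $ix_i=y$. The sequence $(x_i)$ is generic and small, but each $X_{x_i}$ is birational to $B$ and hence rational.
\end{example}

The error term cannot be better than a power of the height.

\begin{example}
Let $n=g=1$. Let $A$ be semistable and non-isotrivial, and let $y\in A(K)$ be a non-torsion point meeting the identity component at a bad place $s$. By Tate's uniformization, $N$ of the $N^2$ points of $[N]^{-1}(y)$ are rational over the completion at $s$. The Riemann--Hurwitz formula shows that, for large $N$, some $x\in[N]^{-1}(y)$ has $\vol(X_x)/\deg(x)\le v(A)-1/N$. Here $\hh(x)=\hh(y)/N^2$ and $\delta(x)=\infty$. Thus the exponent in Theorem~\ref{thm:main} cannot exceed $1/2$ in general. We do not determine the best exponent.
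\end{example}

We give two applications. The first extends \cite[Theorem 4.1]{JSX26}.

\begin{theorem}\label{thm:finite}
Assume that every nonzero abelian subvariety of $A_{\ov K}$ has maximal variation. Then there is $\eps>0$ such that only finitely many $x\in A(\ov K)$ satisfy both $\hh(x)\le\eps$ and $\vol(X_x)\le\eps\deg(x)$.
\end{theorem}

\begin{theorem}\label{thm:pluri}
Assume that $v(A)>0$. There are $\eps>0$ and $j_0\ge2$ such that
\[h^0(X_x,jK_{X_x})\ge\deg(x)\]
for all $j\ge j_0$ and all $x\in A(\ov K)$ with $\hh(x)+1/\delta(x)\le\eps$.
\end{theorem}

In Appendix~\ref{sec:app} we prove the optimal genus bound for separable points over a curve in any characteristic (Theorem~\ref{thm:charp}). We also show that Theorem~\ref{thm:JSX} becomes false, for every $A$, if genus is replaced by gonality (Proposition~\ref{prop:gon}).

\subsection{Ideas of proofs}
Let $\pi:X=X_x\to B$ be the projection, and let $E_X$ be the reduced divisor of bad reduction on $X$. Knowing that $E_X$ has small degree would not suffice, because subtracting a divisor of small degree can lower a volume by a definite proportion. We show instead that $E_X$ is small in the pseudo-effective order.

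\medskip
\noindent\textbf{Step 1.} The logarithmic ramification formula gives $\vol(K_X+E_X)\ge v(A)\deg(x)$. If $v(A)>0$, it also gives $c\,\pi^*H\le K_X+E_X$ with $c>0$ independent of $x$.

\medskip
\noindent\textbf{Step 2.} We bound $E_X$ by a small multiple of the Hodge class plus a multiple of the Betti class of $x$ (Theorem~\ref{thm:key}). Divisors with a large component group are controlled by the mean value of $\log\|\theta\|$. For the others, we evaluate a basis of the theta functions of level $m$ at multiples of $x$. The determinant has weight $m^g/2$, while it vanishes to order $\gg m^{g+1}$ along these divisors.

\medskip
\noindent\textbf{Step 3.} A holomorphic Morse inequality turns this into $E_X\le\eta(K_X+E_X)$, where $\eta$ tends to zero with $\hh(x)+1/\delta(x)$. Hence $\vol(K_X)\ge(1-\eta)^n\vol(K_X+E_X)$.

\medskip
Step 2 builds on known ideas. Comparing multiples of a small point with the bad fibers goes back to Hindry and Silverman \cite{HS88}. Determinants of sections evaluated at such multiples, and the use of places of potentially good reduction, are due to Looper and Yap \cite{LY26}. For $n=1$, Theorem~\ref{thm:key} is close to the estimates in \cite{LY26,GG26}. The mean value of $\log\|\theta\|$ and its tropical counterpart were studied in \cite{Aut06,dJS22}.

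\subsection{Notations and Terminology}
A \emph{model} of a function field is a smooth projective variety with that function field. For real $(1,1)$-classes, $\alpha\le\alpha'$ means that $\alpha'-\alpha$ contains a closed positive current. On divisor classes this is the usual pseudo-effective order, for which the volume is nondecreasing. Pullback by a generically finite morphism multiplies the volume by the degree. The degree of a reducible algebraic set is the sum of the degrees of its components. We write $dd^c=\frac{\ii}{\pi}\partial\ov\partial$, and $Y[\nu]=\nu^{\top}Y\nu$ for a symmetric matrix $Y$.

\section{Preliminaries}
\subsection{Degenerations of abelian varieties}
Let $X$ be a smooth projective variety, and let $A$ be an abelian variety over $\C(X)$, spread out over a dense Zariski open set $U$. For a prime divisor $w$, let $T_w$ be the monodromy around $w$ on the first integral homology of the fibers. Put
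\[E_X=\sum_{T_w\ne1}w.\]
We use the following standard facts; see \cite[Exp.~IX]{SGA7}, \cite[Chapter III]{FC90} and \cite{Nak77}.

\begin{enumerate}
\item[(M1)] The reduction at $w$ is good if and only if $T_w=1$. There is an integer $e_0=e_0(g)$ with $(T_w^{e_0}-1)^2=0$. If $T_w\equiv1\pmod 3$, then $T_w$ is unipotent.
\item[(M2)] Suppose that $T_w=1+N_w$ is unipotent. The form $\langle N_w\cdot,\cdot\rangle$ defined by a polarization is symmetric and semidefinite, with a sign independent of $w$. Over a curve, the component group of the N\'eron model is the torsion subgroup of $\operatorname{coker}N_w$.
\item[(M3)] Consider an algebraic family of principally polarized abelian varieties over a punctured disk with coordinate $s$, with unipotent monodromy. Its fibers can be written as $\C^g/(\Z^g+\tau(s)\Z^g)$, where
\[\tau(s)=\frac{\log s}{2\pi\ii}\,\wt Q+\tau_0(s),\qquad \wt Q=\begin{pmatrix}Q&0\\0&0\end{pmatrix}.\]
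Here $Q$ is an integral positive definite matrix whose size $\rho$ is the toric rank, $\tau_0$ is holomorphic at $0$, and the lower right block of $\Ima\tau_0(0)$ is positive definite. The component group has order $\det Q$. A section of the identity component of the N\'eron model is represented by a function $z(s)\in\C^g$ holomorphic at $0$.
\end{enumerate}

\subsection{The logarithmic volume}
We return to the notation of the introduction.

\begin{lemma}\label{lem:log}
Let $F/K$ be a finite extension, and let $X$ be a model of $F$.
\begin{enumerate}
\item[(1)] We have $\vol(K_X+E_X)\ge[F:K]\,v(A)$.
\item[(2)] If $v(A)>0$ and $\pi:X\to B$ is a morphism, then $c\,\pi^*H\le K_X+E_X$, where $c>0$ is independent of $F$ and $X$.
\item[(3)] If $F=K(x)$ for a torsion point $x$, then $\vol(K_X)\le[F:K]\,v(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varpi:X'\to X$ be the normalization of $X$ in $F'=FK'$, and put $E'=\varpi^{-1}(E_X)_{\rm red}$. In codimension one, $\varpi$ is unramified outside $E_X$. Therefore $K_{X'}+E'=\varpi^*(K_X+E_X)$. Choose a model $\wt X$ of $F'$ with morphisms $\wt X\to X'$ and $\psi:\wt X\to B'$.

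Let $w$ be a prime divisor of $X'$ with $\psi(w)\subset D'$. Then $\log T_w$ is a combination, with positive coefficients, of the operators $N_{w'}$ for the boundary components $w'$ of $B'$ containing $\psi(w)$. At least one of these is nonzero, so $T_w\neq1$ by (M2). Hence $w\subset E'$. The logarithmic ramification formula now gives inclusions
\begin{equation}\label{eq:incl}
H^0\big(\wt X,j\psi^*(K_{B'}+D')\big)\subset H^0\big(X',j\varpi^*(K_X+E_X)\big)\qquad(j\geq1).
\end{equation}
Thus $[F':K']\vol(K_{B'}+D')\le[F':F]\vol(K_X+E_X)$, which is (1).

If $v(A)>0$, fix $j$ and a nonzero section of $j(K_{B'}+D')-H$ on $B'$, where $H$ is pulled back from $B$. As in \eqref{eq:incl}, it gives a nonzero section of $\varpi^*\big(j(K_X+E_X)-\pi^*H\big)$. Pushing its divisor forward proves (2) with $c=1/j$.

Finally, let $x$ be torsion. The homology local system extends to $B'\setminus D'$, so the normalization $\psi_0:X_0\to B'$ in $F'$ is \'etale outside $D'$. Hence $j$-canonical forms on $\wt X$ are sections of $j\psi_0^*(K_{B'}+D')$. It follows that
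\[[F':F]\vol(K_X)\le\vol(K_{\wt X})\le[F':K']\vol(K_{B'}+D'),\]
which is (3).
\end{proof}

\begin{remark}\label{rem:indep}
Apply (1) with $K'$ in place of both $K$ and $F$, taking for $X$ a second choice of $B'$. By symmetry, the two choices give the same value of $v(A)$.
\end{remark}

\subsection{Theta functions and the Betti form}\label{sec:theta}
Let $A_\tau=\C^g/(\Z^g+\tau\Z^g)$, with theta divisor $\Theta$, and put $Y=\Ima\tau$. For $m\geq1$, the space $V_m(\tau)=H^0(A_\tau,m\Theta)$ has the basis
\[\theta_a(\tau,z)=\sum_{\nu\in a+\Z^g}\exp\big(\pi\ii m\,\tau[\nu]+2\pi\ii m\,\nu^\top z\big),\qquad a\in\tfrac1m\Z^g/\Z^g.\]
For $f\in V_m(\tau)$, set
\[\|f\|(z)=(\det Y)^{1/4}\exp\big(-\pi m\,Y^{-1}[\Ima z]\big)\,|f(z)|.\]
Completing the square gives
\begin{equation}\label{eq:gauss}
\|\theta_a\|(z)\le(\det Y)^{1/4}\sum_{\nu\in a+\Z^g}\exp\big(-\pi m\,Y[\nu+\xi]\big),\qquad \xi=Y^{-1}\Ima z.
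\end{equation}
The $\theta_a$ are orthogonal for the Haar probability measure, with squared norm $(2m)^{-g/2}$.

Let $m$ be even and $r=m^g$. The line bundle $m\Theta$ then depends only on the principal polarization. Define
\[\Phi_m(z_1,\dots,z_r)=\big\|\det\big(\theta_a(z_j)\big)_{a,j}\big\|,\]
using the product of the norms at the points $z_j$. Up to a factor depending only on $m$ and $g$, this is the norm of the determinant of an orthonormal basis. It therefore depends only on the principally polarized abelian variety and the $r$ points. For $m=1$, write $\theta=\theta_0$ and put
\[I(A_\tau)=\int_{A_\tau}\log\|\theta\|=\frac14\log\det Y+\int_{[0,1]^{2g}}\log\big|\exp(\pi\ii\,\tau[\xi])\,\theta(\tau,\tau\xi+\xi')\big|\,d\xi\,d\xi'.\]
This is also intrinsic, since a change of symplectic basis translates $\|\theta\|$. The last integral is finite and plurisubharmonic in $\tau$.

Now consider a principally polarized family over $U\subset X$ with a section $x$, given locally by $z$. The \emph{Hodge form} and the \emph{Betti form of $x$} are
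\[\omega=-\tfrac12dd^c\log\det Y,\qquad \beta_x=\pi\,dd^c\,Y^{-1}[\Ima z].\]
For an arbitrary polarization they are defined through a local isogeny to a principally polarized family, and they do not depend on that isogeny. Both forms are closed and semipositive, and $\beta_{jx}=j^2\beta_x$. The formulas above give
\begin{equation}\label{eq:curv}
dd^cI\ge-\frac12\omega,\qquad dd^c\log\Phi_m(x_1,\dots,x_r)\ge-\frac r2\omega-m\sum_{j}\beta_{x_j},
\end{equation}
the second whenever $\Phi_m(x_1,\dots,x_r)$ is not identically zero.

The form $\omega$ has finite mass on $U$ \cite[Theorem 5.1]{Kol85}. For $x\in A(\ov K)$ and $\pi:X_x\to B$, the formula of \cite[Theorem B]{GV25} (see also \cite{CGHX21}) reads
\begin{equation}\label{eq:height}
\hh(x)=\frac1{\deg(x)}\int_U\beta_x\wedge\pi^*c_1(H)^{n-1}.
\end{equation}
Applied with $X_x$ itself as the base, it shows that $\beta_x$ has finite mass.

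A closed semipositive form $\Omega$ of finite mass on $U$ extends by zero to a closed positive current on $X$, by the Skoda--El Mir theorem. We denote the class of this current by $\{\Omega\}$.

\subsection{Other lemmas}
In the next two lemmas, $\Omega$ is a closed semipositive $(1,1)$-form of finite mass on $U\subset X$.

\begin{lemma}\label{lem:morse}
Let $\pi:X\to B$ be generically finite of degree $d$, and put $h=d^{-1}\int_U\Omega\wedge\pi^*c_1(H)^{n-1}$. Then
\[\{\Omega\}\le\frac{nh}{H^n}\,\pi^*H.\]
\end{lemma}

\begin{proof}
Fix a K\"ahler class $\kappa$ and $\eta>0$. The class $\{\Omega\}+\eta\kappa$ contains a K\"ahler current with no mass on any divisor. By \cite[Proposition 2.3]{Bou04}, it equals $\gamma_*\alpha$ for a modification $\gamma:\wt X\to X$ and a K\"ahler class $\alpha$. Let $a>nh/H^n$ and $\alpha'=a\gamma^*\pi^*H$. By the projection formula,
\[\alpha'^n-n\,\alpha'^{\,n-1}\alpha=a^{n-1}\big(adH^n-ndh-n\eta\,\kappa\cdot\pi^*H^{n-1}\big),\]
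which is positive for small $\eta$. For nef classes, this positivity implies that $\alpha'-\alpha$ is big \cite[Theorem 1.1]{Pop16}. Pushing forward gives $\{\Omega\}\le a\pi^*H$. Let $a$ decrease to $nh/H^n$.
\end{proof}

Let $w\subset X\setminus U$ be a prime divisor. A \emph{test disk} at $w$ is a small disk with coordinate $t$, in an algebraic curve, which meets $X\setminus U$ only at $t=0$, transversally, at a smooth point lying on $w$. A function $u$ on $U$ has \emph{order at least $c$} along $w$ if
\[u\le c\log|t|+O(\log\log|t|^{-1})\qquad(t\to0)\]
on each test disk. The implied constant may depend on the disk.

\begin{lemma}\label{lem:ext}
Let $u:U\to[-\infty,\infty)$ be quasi-plurisubharmonic, not identically $-\infty$, with $dd^cu\ge-\Omega$. Suppose that $u$ has order at least $c_w$ along each prime divisor $w\subset X\setminus U$. Then $\sum_wc_ww\le\{\Omega\}$.
\end{lemma}

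\begin{proof}
Near a smooth point of $X\setminus U$ on $w$, choose algebraic local coordinates $(t,t')$ with $w=\{t=0\}$. Let $\varphi$ be a local potential of the extension of $\Omega$; it is bounded above. The function
\[u'=u+\varphi-c_w\log|t|\]
is plurisubharmonic off $w$. On each slice $t'=\text{const}$, it is bounded above by $o(\log|t|^{-1})$. The maximum principle on the slices bounds $u'$ by its supremum on $\{|t|=t_0\}$, for a fixed small $t_0$. So $u'$ is locally bounded above and extends plurisubharmonically across $w$.

The remaining points of $X\setminus U$ form a set of codimension at least two, across which plurisubharmonic functions always extend. Hence $u$ is integrable on $X$, and $dd^cu+\Omega-\sum c_w[w]$ is a positive current.
\end{proof}

The last lemma is an elementary case of the zero estimates on algebraic groups (cf.\ \cite{Phi86}).

\begin{lemma}\label{lem:zero}
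Let $D$ be an effective ample divisor on an abelian variety of dimension $g$ over an algebraically closed field. Put $\Delta=(D^g)$ and $M=(\Delta+1)^g$. If $D$ contains $0,y,\dots,My$, then $y$ lies in a proper algebraic subgroup of $D$-degree at most $\Delta$.
\end{lemma}

\begin{proof}
By B\'ezout's inequality, any intersection of translates of $D$ has $D$-degree at most $\Delta$. For $0\le k\le M$, put $Z_k=\bigcap_{j=0}^k(D-jy)$, a set which contains $0$. List the numbers of components of $Z_k$ of dimensions $g-1,\dots,0$. This vector lies in $\{0,\dots,\Delta\}^g$, and it decreases lexicographically whenever $Z_{k+1}\ne Z_k$. There are $M+1$ sets and only $M$ possible vectors, so $Z_{k+1}=Z_k$ for some $k$. Then $Z_k+y\subset Z_k$. Thus $y$ lies in the stabilizer $\bigcap_{z\in Z_k}(Z_k-z)$ of $Z_k$, which is again an intersection of translates of $D$.
\end{proof}

\section{Proof of the main theorem}
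The main work of this section is the following bound for the divisor of bad reduction. Its constant does not depend on the base.

\begin{theorem}\label{thm:key}
For $g,\chi\geq1$ there is $C_1=C_1(g,\chi)\geq1$ with the following property. Let $X$ be a smooth projective variety, and let $(A,L)$ be a polarized abelian variety of dimension $g$ over $\C(X)$ with $h^0(A,L)=\chi$. Let $x\in A(\C(X))$ and $0<\eps<1$. If $\delta(x)\ge C_1\eps^{-7g^3}$, then
\[E_X\le C_1\big(\eps\{\omega\}+\eps^{-7g^3}\{\beta_x\}\big).\]
\end{theorem}

\subsubsection*{Settings}
Choose $U\subset X$ over which $A$, $L$ and $x$ are defined. The maximal isotropic subgroups of the kernel of the polarization form a finite \'etale cover of $U$. Let $U^\sharp$ be one of its connected components. Over $U^\sharp$ we have an isogeny
\[\phi:A\to A_0,\qquad \deg\phi=\chi,\qquad\phi^*\Theta\equiv L,\]
onto a principally polarized family $(A_0,\Theta)$. For a function $f$ on $U^\sharp$, let $\operatorname{Av}f$ be its average over the fibers of $U^\sharp\to U$.

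Put $e=e_0\chi$. By (M1), each $T_w^e$ is unipotent and congruent to $1$ modulo $\chi$. So it acts trivially on the kernel of the polarization. After the substitution $t=s^e$ on a test disk, the cover $U^\sharp$ therefore splits, and (M3) applies to $A_0$ on every branch.

Let $w$ be a component of $E_X$. We call $w$ \emph{toric} if $T_w^e\ne1$. In that case, let $q_w$ be the order of the torsion subgroup of $\operatorname{coker}(T_w^e-1)$. By (M2), this is the order of the component group of $A$ over the $s$-disk. If $w$ is not toric, put $q_w=e$. Finally, set
\[E_q=\sum_{q_w=q}w.\]

Fix a test disk at any prime divisor of $X\setminus U$, and a branch over it. With $\wt Q$ as in (M3), define
\[\mu(\xi)=\min_{\nu\in\Z^g}\wt Q[\nu+\xi]\qquad(\xi\in\R^g).\]
By (M3), there is $c_0>0$ such that, for small $s$,
\begin{equation}\label{eq:Y}
Y(s)\ge\frac{\log|s|^{-1}}{4\pi}\,\wt Q+c_0\,\mathrm{Id}.
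\end{equation}
Inserting this in \eqref{eq:gauss} gives, uniformly in $z$,
\begin{equation}\label{eq:decay}
\log\|\theta_a\|(z)\le\frac m4\,\mu(a+\xi)\log|s|+O(\log\log|s|^{-1}),\qquad\xi=Y(s)^{-1}\Ima z.
\end{equation}
In particular, the functions $\operatorname{Av}I$ and $\operatorname{Av}\log\Phi_m$ used below have order at least $0$ along every prime divisor of $X\setminus U$.

\begin{lemma}\label{lem:large}
We have $\displaystyle\sum_{w\ \mathrm{toric}}q_w^{1/g}\,w\le64\,e\chi^2\,\{\omega\}$.
\end{lemma}

\begin{proof}
Let $w$ be toric, so that $\rho\geq1$. For $\lambda>0$, the set $\{\mu\le\lambda\}\subset\R^g/\Z^g$ has measure at most $(4\lambda)^{\rho/2}(\det Q)^{-1/2}$. This is at most $1/2$ when $\lambda=(\det Q)^{1/\rho}/16$. Hence
\[\int_{\R^g/\Z^g}\mu\ge\frac{(\det Q)^{1/g}}{32}.\]
The map of component groups induced by $\phi$ has kernel killed by $\chi$ and generated by at most $2g$ elements. Thus $\det Q\ge q_w\chi^{-2g}$. Integrating \eqref{eq:decay} with $m=1$ shows that $\operatorname{Av}I(A_0)$ has order at least $q_w^{1/g}/(128e\chi^2)$ along $w$. We conclude by \eqref{eq:curv} and Lemma~\ref{lem:ext}.
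\end{proof}

Fix an even integer $m_0>e^{2g}\chi$, depending only on $g$ and $\chi$. In the next two lemmas, $m$ is a positive multiple of $2m_0$, $r=m^g$, and $J\subset\Z$ is a set of $r$ integers. For $q\geq1$, put
\[u_q=\frac1{mr}\operatorname{Av}\log\Phi_m\big((\phi(jqx))_{j\in J}\big).\]

\begin{lemma}\label{lem:toric}
If $w$ is toric and $q=q_w$, then $u_q$ has order at least $1/(128e)$ along $w$.
\end{lemma}

\begin{proof}
Over the $s$-disk, $qx$ lies in the identity component of the N\'eron model. The same then holds for each $\phi(jqx)$, so this section is represented by a holomorphic function $z_j(s)$. Put $\xi_j=Y^{-1}\Ima z_j$. By \eqref{eq:Y}, the quantity $Y[\xi_j]=Y^{-1}[\Ima z_j]$ is bounded, and hence $\wt Q[\xi_j]=O(1/\log|s|^{-1})$. Since $\mu(a+\xi_j)\ge\frac12\mu(a)-\wt Q[\xi_j]$, the estimate \eqref{eq:decay} gives
\[\log\|\theta_a\|(z_j)\le\frac m8\,\mu(a)\log|s|+O(\log\log|s|^{-1}).\]

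Let $a_0=(\frac12,0,\dots,0)$, which lies in $\frac1m\Z^g$. As $Q$ is integral and positive definite, $\mu(a_0)\ge1/4$. The triangle inequality for $\sqrt\mu$ gives $\mu(a)+\mu(a+a_0)\ge1/8$ for all $a$. Therefore $\sum_a\mu(a)\ge r/16$. Each term of the determinant contains every $\theta_a$ exactly once, so
\[\log\Phi_m\le\frac{mr}{128}\log|s|+O(\log\log|s|^{-1}).\]
This holds on every branch, and $\log|s|=e^{-1}\log|t|$.
\end{proof}

\begin{lemma}\label{lem:finite}
If $w\subset E_X$ is not toric, then $u_e$ has order at least $1/(2^{g+1}m_0e)$ along $w$.
\end{lemma}

\begin{proof}
Here $A$ extends to an abelian scheme over the $s$-disk, with central fiber $\ov A$. A generating rotation of $s\mapsto s^e$ lifts to this abelian scheme. It induces an automorphism $\sigma$ of $\ov A$ which preserves the polarization and acts on homology as $T_w^{\pm1}$. Thus $\sigma\neq1$ and $\sigma^e=1$. The section $x$ comes from the $t$-disk, so its value $\ov x\in\ov A$ is fixed by $\sigma$. Put
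\[Z=(1+\sigma+\dots+\sigma^{e-1})\ov A,\qquad Z'=(1-\sigma)\ov A\neq0.\]
Then $e\ov x\in Z$. The abelian subvarieties $Z$ and $Z'$ are orthogonal complements, and $Z\cap Z'\subset\ov A[e]$. Pulling back $L$ by the addition map $Z\times Z'\to\ov A$ gives $h^0(Z,L)\le e^{2g}\chi$. Hence
\[h^0(\phi(Z),m_0\Theta)\le m_0^{g-1}e^{2g}\chi<m_0^g,\]
and some nonzero $f\in V_{m_0}(\tau(0))$ vanishes on $\phi(Z)$.

Consider the filtration of $V_m(\tau(0))$ by the subspaces
\[f^i\,V_{m-im_0}(\tau(0)),\qquad0\le i\le m/(2m_0).\]
Choose a basis adapted to it, and write each basis element as $f^if'$, with $i$ the last step of the filtration containing it. Extend $f$ and each $f'$ to nearby $s$, keeping their coefficients in the theta bases constant. The products $f_s^if'_s$ form a holomorphic frame of $V_m(\tau(s))$ near $s=0$.

Let $z_j(s)$ be a holomorphic function representing $\phi(jex)$. Since $z_j(0)$ lies over $\phi(Z)$, we have $f_s(z_j(s))=O(s)$. The determinant of the frame at the $z_j$ therefore vanishes at $s=0$ to order at least
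\[\sum_{i=1}^{m/(2m_0)}(m-im_0)^g\ge\frac m{2m_0}\Big(\frac m2\Big)^g=\frac{mr}{2^{g+1}m_0}.\]
It differs from $\det(\theta_a(z_j))$ by a holomorphic unit, and the metric factors are bounded near $s=0$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
In this proof, implied constants depend only on $g$ and $\chi$. Put
\[R=e\lceil\eps^{-g}\rceil,\qquad m=2m_0\lceil\eps^{-g-1}\rceil,\qquad\Delta=g!\,m^g,\qquad M=(\Delta+1)^g.\]
Then $R^{2g}\chi\Delta\ll\eps^{-3g^2-g}$. If $C_1$ is large enough, the hypothesis gives $\delta(x)>R^{2g}\chi\Delta$.

Let $1\le q\le R$, and work on the geometric generic fiber of $U^\sharp$. Suppose that a nonzero section of $m\Theta$ vanishes at $\phi(jqx)$ for all $0\le j\le M$. By Lemma~\ref{lem:zero}, $\phi(qx)$ lies in a proper algebraic subgroup of $\Theta$-degree at most $\Delta$. Its preimage under $\phi\circ[q]$ contains $x$ and has $L$-degree at most $q^{2g}\chi\Delta$, a contradiction.

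So evaluation at these $M+1$ points is injective. We can therefore choose $J\subset\{0,\dots,M\}$ of cardinality $r$ for which the determinant is not identically zero on $U^\sharp$. For this $J$, the function $u_q$ is not identically $-\infty$, and \eqref{eq:curv} gives
\[dd^cu_q\ge-\frac1{2m}\,\omega-q^2M^2\beta_x.\]
By Lemmas~\ref{lem:toric}, \ref{lem:finite} and~\ref{lem:ext}, there is $c'=c'(g,\chi)>0$ such that
\[c'E_q\le\frac1{2m}\{\omega\}+q^2M^2\{\beta_x\}.\]

Since $R\geq e$, every $w$ with $q_w>R$ is toric, and Lemma~\ref{lem:large} applies to it. Summing over $q$, we obtain
\[E_X\le\Big(64e\chi^2R^{-1/g}+\frac R{2c'm}\Big)\{\omega\}+\frac{R^3M^2}{c'}\{\beta_x\}.\]
Finally, $R^{-1/g}+R/m\ll\eps$ and $R^3M^2\ll\eps^{-3g-2g^2(g+1)}\le\eps^{-7g^3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion on torsion points is Lemma~\ref{lem:log}(3). For the lower bound we may assume that $v(A)>0$. Choose the model $X=X_x$ with a morphism $\pi:X\to B$, and put $\eta=\hh(x)+1/\delta(x)$. We may assume that $C_1\eta<1$, since otherwise the bound is trivial for large $C$. Let $0<\eps<1$ satisfy $\eps^{8g^3}\ge C_1\eta$. Then
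\[\delta(x)\ge C_1\eps^{-7g^3},\qquad\eps^{-7g^3}\hh(x)\le\eps.\]

The Hodge form on $X$ is pulled back from $B$, so $\deg(x)^{-1}\int\omega\wedge\pi^*c_1(H)^{n-1}$ is independent of $x$. Theorem~\ref{thm:key}, Lemma~\ref{lem:morse} and \eqref{eq:height} now give $E_X\le C_2\eps\,\pi^*H$. By Lemma~\ref{lem:log}(2), it follows that $E_X\le C_3\eps(K_X+E_X)$. Here $C_2$ and $C_3$ are independent of $x$ and $\eps$. Equivalently,
\begin{equation}\label{eq:final}
(1-C_3\eps)(K_X+E_X)\le K_X.
\end{equation}
If $C_3\eps<1$, Lemma~\ref{lem:log}(1) yields
\[\vol(K_X)\ge(1-C_3\eps)^n\,v(A)\deg(x)\ge(1-nC_3\eps)\,v(A)\deg(x).\]
The resulting bound is trivial if $C_3\eps\geq1$. Letting $\eps$ decrease to $(C_1\eta)^{1/(8g^3)}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
(1) The variation of Hodge structure of $A_{K'}$ extends across the boundary components with trivial monodromy, hence to $B'\setminus D'$. Its period map is generically immersive. A log smooth pair carrying such a variation is of log general type \cite{Zuo00,Bru20}. So $K_{B'}+D'$ is big.

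(2) Choose $B'$ equivariant for $G=\Gal(K'/K)$. Then $K_{B'}+D'$ is the pullback of $K_{B'/G}+\Gamma$, where $(B'/G,\Gamma)$ is a log canonical pair with coefficients in $\{1-1/j:j\ge1\}\cup\{1\}$. Thus $v(A)=\vol(K_{B'/G}+\Gamma)$. For projective log canonical pairs of fixed dimension with coefficients in a set satisfying the descending chain condition, the positive volumes are bounded away from zero \cite[Theorem 1.3]{HMX14}.

(3) Reduction modulo $3$ is injective on finite subgroups of $\mathrm{GL}_{2g}(\Z)$. Hence the coefficient of $s$ in $\Gamma$ is $1-1/\ord(s)$, and the formula follows from (1). As in Hurwitz's theorem on automorphisms, the least positive value of such an expression is $1/42$.

It remains to realize this value. The triangle group $(2,3,7)$ is arithmetic. It comes from the quaternion algebra over $\mathbb Q(\cos\frac{2\pi}7)$ ramified exactly at two real places \cite{Tak77}. By \cite{Mum69}, some torsion-free normal subgroup of finite index uniformizes a projective curve $B_1$ carrying a non-isotrivial abelian scheme. Its Weil restriction along $B_1\to\mathbb P^1$ has three bad places, with monodromy of orders $2$, $3$ and $7$.
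\end{proof}

\section{Applications to small points}
\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose that $(x_i)$ is a small sequence of distinct points with $\vol(X_{x_i})/\deg(x_i)\to0$. Choose an abelian subvariety $A_1\subset A_{\ov K}$ of least dimension such that, for some $N\ge1$, infinitely many of the points $y_i=Nx_i$ lie in $A_1$. Pass to this subsequence. Then $A_1\ne0$, and $(y_i)$ is strict in $A_1$ by minimality.

Let $K_1$ be the field of definition of $A_1$ over $K$. As in \cite[Theorem 4.1]{JSX26}, we have $K_1\subset K(y_i)$ for large $i$. Indeed, otherwise $y_i$ lies in one of the finitely many proper subgroups $A_1\cap\sigma(A_1)$, where $\sigma\in\Gal(\ov K/K)$ and $\sigma(A_1)\neq A_1$.

The sequence $(y_i)$ is also small with respect to a very ample divisor $H_1$ on a model of $K_1$ dominating $B$. To see this, intersect the inequality of Lemma~\ref{lem:morse} for $\beta_{y_i}$ with the pullback of $H_1^{n-1}$. Since $K(y_i)\subset K(x_i)$, Corollary~\ref{cor:limit} for $A_1/K_1$ gives
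\[\liminf_{i\to\infty}\frac{\vol(X_{x_i})}{\deg(x_i)}\ge\liminf_{i\to\infty}\frac{\vol(X_{y_i})}{[K(y_i):K]}\ge\frac{v(A_1/K_1)}{[K_1:K]}.\]
The right side is positive by Theorem~\ref{thm:const}(1), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pluri}]
Put $X=X_x$. If $\hh(x)+1/\delta(x)$ is small enough, then \eqref{eq:final} and Lemma~\ref{lem:log}(2) give $\frac c2\pi^*H\le K_X$. Choose $j_0$ with $(j_0-1)c/2>n+1$. For $j\ge j_0$, we can write
\[(j-1)K_X\sim_{\mathbb Q}(n+1)\pi^*H+\Gamma\]
with $\Gamma$ an effective $\mathbb Q$-divisor. Let $\mathcal J(\Gamma)$ be its multiplier ideal, and put
\[\mathcal F=\pi_*\big(\mathcal O_X(jK_X)\otimes\mathcal J(\Gamma)\big).\]
This sheaf has rank $\deg(x)$. Nadel's vanishing theorem and its relative form \cite[\S9.4]{Laz04} give $H^i(B,\mathcal F(-iH))=0$ for $1\le i\le n$. By Castelnuovo--Mumford regularity, $\mathcal F$ is globally generated. Therefore $h^0(X,jK_X)\ge h^0(B,\mathcal F)\ge\deg(x)$.
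\end{proof}

\appendix
\section{Further results}\label{sec:app}
\subsection{Curves in arbitrary characteristic}
Let $k$ be algebraically closed of characteristic $p\ge0$. Let $B$ be a smooth projective curve over $k$, and let $A$ be an abelian variety over $K=k(B)$. Fix a prime $\ell\ge3$ different from $p$. Let $B'$ be the curve with function field $K'=K(A[\ell])$, and let $S'\subset B'$ be the set of places of bad reduction. Put
\[\kappa(A)=\frac{2g(B')-2+\#S'}{[K':K]}.\]
This number takes account of wild ramification in $K'/K$.

\begin{theorem}\label{thm:charp}
Every generic sequence $(x_i)$ in $A(K^{\rm sep})$ with $\hh(x_i)\to0$ satisfies
\[\liminf_{i\to\infty}\frac{2g(X_{x_i})-2}{\deg(x_i)}\ge\kappa(A).\]
Equality holds if the $x_i$ are torsion points of order invertible in $k$. Moreover, $\kappa(A)>0$ unless $A_{\ov K}$ is isogenous to an abelian variety defined over $k$.
\end{theorem}

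\begin{proof}
Let $w$ be a place of $K'$, with valuation normalized by $w(K'^\times)=\Z$, and let $I_w\subset\Gal(K'/K)$ be its inertia group. For a separable point $y$ of $A$ over the completion $K'_w$, put $e(y)=[K'_w(y):K'_w]$. For $1\ne\sigma\in I_w$, set $\iota_\sigma(y)=0$ unless $\sigma$ extends to an automorphism of $K'_w(y)$ fixing $y$. Such an extension is unique, and in that case we put
\[\iota_\sigma(y)=\min\{w(\sigma z-z):z\in K'_w(y),\ w(z)\ge0\}.\]
Taking for $z$ a uniformizer of $K'_w$ shows that $\iota_\sigma$ is bounded.

Let $x\in A(K^{\rm sep})$, and let $\operatorname{Av}_w$ denote the average over the conjugates of $x$ over $K'$, viewed at $w$. Apply the Riemann--Hurwitz formula to $K'(x)/K'$ and to the Galois extension $K'(x)/K(x)$. The different exponents of the first are at least $e(y)-1$, and those of the second are given by Hilbert's formula. We obtain
\begin{equation}\label{eq:RH}
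\frac{2g(X_x)-2}{\deg(x)}\ge\kappa(A)-\frac1{[K':K]}\Big(\sum_{w\in S'}\operatorname{Av}_w\frac1{e(y)}+\sum_{w}\sum_{1\ne\sigma\in I_w}\operatorname{Av}_w\iota_\sigma(y)\Big).
\end{equation}
The sums are finite. We show that each average tends to zero along $(x_i)$.

The reduction at $w$ is semistable. We use Raynaud's uniformization $A^{\rm an}=\mathcal G^{\rm an}/\Lambda$ over $K'_w$ \cite{BL91}. Here $\mathcal G$ is an extension of an abelian variety $\mathcal B$ with good reduction by a split torus of rank $\rho$. The map $\trop:\mathcal G^{\rm an}\to\R^\rho$ embeds $\Lambda$ as a lattice, and $I_w$ acts compatibly on these data. The skeleton of $A^{\rm an}$ is identified with $\R^\rho/\Lambda$, and its preimage in $\mathcal G^{\rm an}$ maps to the Shilov point $\zeta$ of $\mathcal B^{\rm an}$.

By \cite[Theorem 1.1]{Gub08} and \cite[Corollary 7.3]{Gub10}, the conjugates of $x_i$ equidistribute to the Haar measure on the skeleton. It thus suffices, for each function in \eqref{eq:RH} and each $\eps>0$, to find an open set of full measure on whose separable points the function is at most $\eps$.

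Suppose that $w\in S'$, so that $\rho>0$. The points $y$ with $e(y)\le1/\eps$ have only finitely many images in $\R^\rho/\Lambda$. This settles the function $1/e(y)$. For $\iota_\sigma$ there are three cases.

\smallskip
\noindent\textbf{Case 1.} The element $\sigma$ acts nontrivially on $\R^\rho$. If $\iota_\sigma(y)\ne0$, then $\trop(y)$ is fixed by $\sigma$. The fixed locus in $\R^\rho/\Lambda$ is closed and has measure zero.

\smallskip
\noindent\textbf{Case 2.} It acts trivially on $\R^\rho$ and nontrivially on the reduction of $\mathcal B$. Choose a rational function $f$ on $\mathcal B$ such that $f$ and $\sigma f-f$ are units at $\zeta$. Let $W_0$ be an open neighborhood of $\zeta$ on which both are regular and have valuation less than $\eps/3$ in absolute value. Let $W\subset A^{\rm an}$ be the image of the preimage of $W_0$ in $\mathcal G^{\rm an}$. This open set contains the skeleton.

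Suppose that $y\in W$ is fixed by an extension of $\sigma$. Lift it to $\wt y\in\mathcal G(K'_w(y))$ above $W_0$. The element $\sigma\wt y-\wt y\in\Lambda$ has tropicalization zero, so it vanishes. The value $z$ of $f$ at the image of $\wt y$ therefore satisfies $|w(z)|<\eps/3$ and $w(\sigma z-z)<\eps/3$. One of $z$ and $z^{-1}$ is integral, and using it gives $\iota_\sigma(y)<\eps$.

\smallskip
\noindent\textbf{Case 3.} It acts trivially on both. Then $\sigma$ acts unipotently and nontrivially on $A[\ell]$. So $\rho>0$, and $\sigma$ has $\ell$-power order. Its extension is tame, which gives $\iota_\sigma(y)\le1/e(y)$. This function has already been treated.

\smallskip
This proves the lower bound. If $x$ is torsion of order invertible in $k$, then $K'(x)/K'$ is tame and unramified outside $S'$. The Riemann--Hurwitz formula then gives $2g(X_x)-2\le\kappa(A)\deg(x)$.

Finally, suppose that $\kappa(A)\le0$. Then $B'\setminus S'$ is $\mathbb P^1$, $\mathbb A^1$, $\mathbb G_m$ or an elliptic curve. The $\ell$-adic monodromy group of $A_{K'}$ is a pro-$\ell$ quotient of its fundamental group, and so is abelian. The identity component of its Zariski closure is semisimple, by \cite[1.3.9 and 3.4.13]{Del80} and specialization. Hence the group is finite, and $A[\ell^\infty]$ is rational over a finite extension of $K$. By the Lang--N\'eron theorem, $A_{\ov K}$ is isogenous to its trace.
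\end{proof}

\subsection{Gonality is not linear in the degree}
\begin{proposition}\label{prop:gon}
Let $k$ and $B$ be as in Theorem~\ref{thm:JSX}, and let $A$ be any abelian variety of dimension $g\geq1$ over $K=k(B)$. There is a generic sequence $(x_i)$ in $A(\ov K)$, with Moriwaki heights tending to zero, such that $\gon(C_i^\circ)/\deg(C_i^\circ/B_{\ov k})\to0$. Here $C_i^\circ$ is a geometric component of $C_i$.
\end{proposition}

\begin{proof}
We work over $\ov k$. Choose a nonconstant function $t$ on $B$, and extend it to a generically finite rational map $(t,f_1,\dots,f_g)$ from the total space of $A$ to $\mathbb A^{g+1}$. Let $D$ be the degree of this map. For general constants $c_1,\dots,c_g$, consider the rational curve
\[s\mapsto(s^i,\,s+c_1,\,c_2,\dots,c_g).\]
A component of its preimage which dominates it has gonality at most $D$ and degree at least $i$ over the $t$-line. It defines a point $y_i\in A(\ov K)$ whose ratio of gonality to degree is at most $D\deg(t)/i$. This ratio does not increase in a covering, so the same bound holds for every point of $[N]^{-1}(y_i)$.

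As $N\to\infty$, the heights of these points tend to zero. Moreover, let $V\subset A_{\ov K}$ be a proper closed subset. The closed sets $\{z:z+A[j!]\subset V\}$ decrease with $j$ and have empty intersection, so they are empty for large $j$. Thus $[j!]^{-1}(y_i)\not\subset V$ for large $j$.

Enumerate the countably many proper subvarieties of $A_{\ov K}$. We can now choose a division point $x_i$ of $y_i$ which avoids the first $i$ of them and has height at most $1/i$.
\end{proof}

\begin{thebibliography}{CGHX21}
\small
\bibitem[AV18]{AV18} D.~Abramovich and A.~V\'arilly-Alvarado, Level structures on abelian varieties, Kodaira dimensions, and Lang's conjecture, \emph{Adv. Math.} 329 (2018).
\bibitem[Aut06]{Aut06} P.~Autissier, Hauteur de Faltings et hauteur de N\'eron--Tate du diviseur th\^eta, \emph{Compos. Math.} 142 (2006).
\bibitem[BT18]{BT18} B.~Bakker and J.~Tsimerman, The geometric torsion conjecture for abelian varieties with real multiplication, \emph{J. Differential Geom.} 109 (2018).
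\bibitem[BL91]{BL91} S.~Bosch and W.~L\"utkebohmert, Degenerating abelian varieties, \emph{Topology} 30 (1991).
\bibitem[Bou04]{Bou04} S.~Boucksom, Divisorial Zariski decompositions on compact complex manifolds, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 37 (2004).
\bibitem[Bru20]{Bru20} Y.~Brunebarbe, Increasing hyperbolicity of varieties supporting a variation of Hodge structures with level structures, arXiv:2007.12965.
\bibitem[Cad12]{Cad12} A.~Cadoret, The $\ell$-primary torsion conjecture for abelian surfaces with real multiplication, \emph{RIMS K\^oky\^uroku Bessatsu} B32 (2012).
\bibitem[CT12]{CT12} A.~Cadoret and A.~Tamagawa, Uniform boundedness of $p$-primary torsion of abelian schemes, \emph{Invent. Math.} 188 (2012).
\bibitem[CGHX21]{CGHX21} S.~Cantat, Z.~Gao, P.~Habegger and J.~Xie, The geometric Bogomolov conjecture, \emph{Duke Math. J.} 170 (2021).
\bibitem[dJS22]{dJS22} R.~de Jong and F.~Shokrieh, Faltings height and N\'eron--Tate height of a theta divisor, \emph{Compos. Math.} 158 (2022).
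\bibitem[Del80]{Del80} P.~Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52 (1980).
\bibitem[FC90]{FC90} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem[GG26]{GG26} Z.~Gao and K.~Gu, Uniformity in rational torsion and small points on abelian varieties, arXiv:2608.22285.
\bibitem[GV25]{GV25} T.~Gauthier and G.~Vigny, The geometric dynamical Northcott and Bogomolov properties, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 58 (2025).
\bibitem[Gub08]{Gub08} W.~Gubler, Equidistribution over function fields, \emph{Manuscripta Math.} 127 (2008).
\bibitem[Gub10]{Gub10} W.~Gubler, Non-archimedean canonical measures on abelian varieties, \emph{Compos. Math.} 146 (2010).
\bibitem[HMX14]{HMX14} C.~Hacon, J.~McKernan and C.~Xu, ACC for log canonical thresholds, \emph{Ann. of Math.} 180 (2014).
\bibitem[HS88]{HS88} M.~Hindry and J.~Silverman, The canonical height and integral points on elliptic curves, \emph{Invent. Math.} 93 (1988).
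\bibitem[JSX26]{JSX26} Z.~Ji, J.~Song and J.~Xie, A geometric approach to the uniform boundedness of $\ell$-primary torsion points, arXiv:2601.15089.
\bibitem[JX26]{JX26} Z.~Ji and J.~Xie, Genus and gonality of small curves, dynamical uniform boundedness, and bifurcation, arXiv:2607.12561.
\bibitem[Kol85]{Kol85} J.~Koll\'ar, Subadditivity of the Kodaira dimension: fibers of general type, in \emph{Algebraic geometry, Sendai 1985}, Adv. Stud. Pure Math. 10.
\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.
\bibitem[LY26]{LY26} N.~Looper and J.~W.~Yap, Uniform boundedness of small points on abelian varieties over function fields, arXiv:2603.23396.
\bibitem[Mem26]{Mem26} S.~Memariansorkhabi, Sparsity of rational points on torsion level covers of Hilbert modular varieties, arXiv:2609.30033.
\bibitem[Mer96]{Mer96} L.~Merel, Bornes pour la torsion des courbes elliptiques sur les corps de nombres, \emph{Invent. Math.} 124 (1996).
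\bibitem[Mum69]{Mum69} D.~Mumford, A note of Shimura's paper ``Discontinuous groups and abelian varieties'', \emph{Math. Ann.} 181 (1969).
\bibitem[Nak77]{Nak77} I.~Nakamura, Relative compactification of the N\'eron model and its application, in \emph{Complex analysis and algebraic geometry}, Iwanami Shoten, 1977.
\bibitem[Phi86]{Phi86} P.~Philippon, Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs, \emph{Bull. Soc. Math. France} 114 (1986).
\bibitem[Pop16]{Pop16} D.~Popovici, Sufficient bigness criterion for differences of two nef classes, \emph{Math. Ann.} 364 (2016).
\bibitem[SGA7]{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.
\bibitem[Tak77]{Tak77} K.~Takeuchi, Commensurability classes of arithmetic triangle groups, \emph{J. Fac. Sci. Univ. Tokyo} 24 (1977).
\bibitem[Zuo00]{Zuo00} K.~Zuo, On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications, \emph{Asian J. Math.} 4 (2000).
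\end{thebibliography}
\end{document}
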